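# COUNTABLE BOOLEAN ALGEBRAS WITH ISOMORPHIC AUTOMORPHISM GROUPS

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 06E05, 06E15, 20B27, 03E15.

**Abstract.** We determine all pairs of countable Boolean algebras with isomorphic automorphism groups, thereby answering a question of McKenzie. When there are infinitely many atoms we also describe every isomorphism between the groups. We then show that the class of algebras determined by their automorphism groups is not Borel.

## 1. Introduction

By Stone duality, a countable Boolean algebra $A$ is the algebra of clopen subsets of a compact, metrizable, zero-dimensional space $X$, and $\operatorname{Aut}(A)$ is isomorphic to the group $H(X)$ of homeomorphisms of $X$. These groups are always large. Any two atoms may be transposed, and below every nonzero atomless element there is a copy of the homeomorphism group of the Cantor set.

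One therefore expects $\operatorname{Aut}(A)$ to remember a great deal about $A$. Monk [9] conjectured that it is a complete invariant for denumerable algebras having at least one atom. McKenzie [8] refuted this, and proved that the conjecture does hold when the supremum of the atoms exists in $A$. The general question underlying his paper is the following.

**1.1. Question.** For which denumerable Boolean algebras $A$ does $\operatorname{Aut}(A)\cong\operatorname{Aut}(B)$, with $B$ denumerable, imply $A\cong B$? When it does not, what are the possible algebras $B$?

The subject was developed much further by Rubin. He studied the first order theory of these groups in [10] and proved general reconstruction theorems in [11] and [12]. The same groups have recently reappeared as homeomorphism groups of end spaces of surfaces [2], and as automorphism groups of complexes of cuts [3]. The positive reconstruction results known to us impose hypotheses on the supremum of the atoms or on the orbits. We know of no earlier description of the ambiguity that remains without such hypotheses.

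Our aim is to answer (1.1) for all countable algebras. The space $X$ is the union of the closure $Z$ of its isolated points and the closure $C$ of $X\setminus Z$. These meet along a closed set $D$, the *seam*. We show that the abstract group remembers $Z$ and $C$, and that it remembers how they are attached at every point of $D$ whose orbit has at least three elements. It may forget the attachment in exactly two ways: the ends of a two-point orbit may be crossed, and fixed points may be reattached to other fixed points. Theorem (4.4) says that, when there are infinitely many atoms, every isomorphism comes from such a regluing in a unique way. The elementary case of finitely many atoms is (3.2).

We draw three consequences.

- We characterize the algebras with infinitely many atoms for which every isomorphism of automorphism groups is induced by an isomorphism of algebras (4.7).
- The number of algebras sharing an automorphism group may be any positive integer, $\aleph_0$, or $2^{\aleph_0}$. Moreover, the automorphism group of any countable Boolean algebra occurs as an outer automorphism group (5.3).
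- The algebras determined by their groups do not form a Borel class (5.4). In particular, no sentence of $L_{\omega_1\omega}$ can replace our criterion.

Section 3 builds on known ideas. Recovering the atomic part from the action on the atoms goes back to Monk and McKenzie, and for the atomless part we invoke Rubin's theorem. The new material is the analysis of the seam in Section 4 and its applications in Section 5.

## 2. Preliminaries

By a *space* we mean a nonempty, compact, metrizable, zero-dimensional space, equipped with some compatible metric $d$. For a closed set $E\subseteq Z$ we write $H(Z,E)$ for the group of homeomorphisms of $Z$ mapping $E$ onto itself. We use three classical results.

**2.1. Theorem** (Knaster–Reichbach [6]). *Every homeomorphism between closed nowhere dense subsets of two Cantor sets extends to a homeomorphism between the Cantor sets.*

For an infinite set $I$, let $\operatorname{Alt}(I)$ be the group of even, finitely supported permutations of $I$.

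**2.2. Theorem** (see [4, Chapter 8]). *The group $\operatorname{Alt}(I)$ is simple and has trivial centralizer in $\operatorname{Sym}(I)$. Every isomorphism $\operatorname{Alt}(I)\to\operatorname{Alt}(I')$ is conjugation by a bijection $I\to I'$.*

Let $O$ be a nonempty, locally compact Hausdorff space without isolated points. A group $N$ of homeomorphisms of $O$ is *locally dense* if, for every open $U$ and every $x\in U$, the orbit of $x$ under the elements of $N$ supported in $U$ is dense in some neighbourhood of $x$.

**2.3. Theorem** (Rubin [12]; see also [1]). *Every isomorphism between locally dense groups of homeomorphisms of two such spaces $O$ and $O'$ is conjugation by a homeomorphism $O\to O'$.*

Most of our homeomorphisms will be produced as follows.

**2.4. Lemma.** *Let $U_n,V_n$ be a finite or infinite sequence of clopen subsets of a space $X$, all pairwise disjoint, and let $t_n:U_n\to V_n$ be homeomorphisms. In the infinite case assume that $\operatorname{diam}(U_n\cup V_n)\to0$. Then the map equal to $t_n$ on $U_n$, to $t_n^{-1}$ on $V_n$, and to the identity elsewhere, is a homeomorphism.*

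*Proof.* It is an involution, and it is the uniform limit of the continuous maps obtained by using only finitely many indices. ∎

It follows that two points lie in the same orbit of $H(Z,E)$ if and only if there is a homeomorphism between clopen neighbourhoods of them which carries the first point to the second and respects membership in $E$. When there is such a homeomorphism, with no condition on $E$, we say that the two points have the *same germ* in $Z$.

Given a space $X$, let $I$ be its set of isolated points and put
$$
Z=\overline I,\qquad O=X\setminus Z,\qquad C=\overline O,\qquad D=Z\cap C. \tag{2.5}
$$
All five sets are invariant under $H(X)$, and $I\cup O$ is dense in $X$. Every nonempty compact open subset of $O$ is a Cantor set. The set $C$ is empty or a Cantor set, and $D=C\setminus O$ is closed and nowhere dense in $C$. The isolated points of $Z$ are exactly those of $I$, and none of them lies in $D$. For a second space $X'$ we use the same letters with primes.

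Let $A$ be the algebra of clopen subsets of $X$. Then $Z$ is the Stone space of the quotient of $A$ by the ideal of atomless elements. A clopen set misses $D$ precisely when it is the union of an atomic and an atomless element. Thus $D$ is the Stone space of the *Tarski derivative* of $A$, namely its quotient by the Ershov–Tarski ideal [7, §18]. In particular, $D$ is empty exactly when the supremum of the atoms exists.

**2.6. Proposition.** *Suppose that $C$ and $C'$ are both empty or both nonempty. A homeomorphism $k:Z\to Z'$ extends to a homeomorphism $X\to X'$ if and only if $k(D)=D'$. Moreover,*
$$
H(X)=\{(k,c)\in H(Z,D)\times H(C,D):\ k|_D=c|_D\},
$$
*and the restriction map $H(X)\to H(Z,D)$ is onto.*

*Proof.* The sets in (2.5) are topologically defined, so the condition is necessary. Conversely, (2.1) extends $k|_D$ to a homeomorphism $C\to C'$, and this may be pasted to $k$ along the closed set $D$. The remaining assertions follow in the same way. ∎

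## 3. The atomic and the atomless part

We now begin to recover the sets in (2.5) from the group $G=H(X)$. By (2.4), every finitely supported permutation of $I$ extends by the identity to an element of $G$. So does every homeomorphism of a compact open subset of $O$.

**3.1. Lemma.** *Every countable normal subgroup of $G$ acts trivially on $O$, and hence faithfully on $I$. If $I$ is infinite, then $\operatorname{Alt}(I)$ is the smallest nontrivial countable normal subgroup of $G$.*

*Proof.* Let $N$ be normal, and suppose that $n\in N$ moves a point of $O$. Choose a nonempty compact open $U\subseteq O$ with $nU\cap U=\emptyset$. For $h\in H(U)$, the commutator $nhn^{-1}h^{-1}$ lies in $N$ and agrees with $h^{-1}$ on $U$. Since $H(U)$ is uncountable, so is $N$. This proves the first assertion.

Now let $I$ be infinite and let $N$ be nontrivial, countable and normal. By (2.2), some element of $N$ fails to commute with some element of $\operatorname{Alt}(I)$. Their commutator is a nontrivial element of $N\cap\operatorname{Alt}(I)$. Simplicity gives $\operatorname{Alt}(I)\subseteq N$. ∎

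Thus $I$ is infinite if and only if $G$ has a countably infinite normal subgroup. Finite spaces are distinguished by the orders of their groups, and the following disposes of the remaining elementary case.

**3.2. Proposition.** *Let $X$ be an infinite space with $n<\infty$ isolated points. Then $H(X')\cong H(X)$ if and only if $X'$ is infinite and has $m$ isolated points, where $m=n$ or $\{m,n\}=\{0,1\}$.*

*Proof.* The space $X$ is the disjoint union of $I$ and a Cantor set, so $G=\operatorname{Sym}(I)\times H(C)$. By (3.1), the largest countable normal subgroup of $G$ is $\operatorname{Sym}(I)$. If $H(X')\cong G$, then $X'$ is of the same form and $m!=n!$. The converse is clear. ∎

For the rest of this section, $I$ is infinite and
$$
\alpha:G\to G'=H(X')
$$
is an isomorphism of abstract groups. By (3.1), $I'$ is infinite as well.

**3.3. Proposition.** *There are a unique bijection $f:I\to I'$ and a unique homeomorphism $h:O\to O'$ such that, for all $g\in G$,*
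$$
\alpha(g)|_{I'}=fgf^{-1},\qquad \alpha(g)|_{O'}=hgh^{-1}.
$$

*Proof.* By (3.1), $\alpha$ maps $\operatorname{Alt}(I)$ onto $\operatorname{Alt}(I')$. By (2.2), it does so through a bijection $f$. For $g\in G$, the permutations $\alpha(g)|_{I'}$ and $fgf^{-1}$ induce the same automorphism of $\operatorname{Alt}(I')$. They are therefore equal, since the centralizer is trivial. The same fact gives uniqueness of $f$.

The centralizer $N$ of $\operatorname{Alt}(I)$ in $G$ is the pointwise stabilizer of $Z$, and $\alpha$ maps it onto the corresponding subgroup $N'$ of $G'$. The group $N$ is trivial exactly when $O$ is empty, in which case $O'$ is empty too.

Otherwise $N$ acts faithfully on $O$ and contains $H(U)$ for every compact open $U\subseteq O$, so it is locally dense. Theorem (2.3) provides a homeomorphism $h$ inducing $\alpha|_N$. A homeomorphism of $O'$ other than the identity moves some nonempty compact open set $U$ off itself, and so fails to centralize $H(U)$. Hence $N'$ has trivial centralizer among the homeomorphisms of $O'$. We conclude as in the first paragraph. ∎

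**3.4. Lemma.** *The maps $f$ and $h$ extend to homeomorphisms $Z\to Z'$ and $C\to C'$.*

*Proof.* Let $(P,e)$ stand for either $(I,f)$ or $(O,h)$. It suffices to prove that $e$ is uniformly continuous, because the same argument applies to $e^{-1}$.

If it is not, compactness gives sequences $a_n,b_n\in P$ such that
$$
a_n\to x,\qquad b_n\to x,\qquad e(a_n)\to y,\qquad e(b_n)\to y',\qquad y\ne y'.
$$
Since $e$ is continuous, $x\notin P$. After passing to a subsequence, all the points $a_n,b_n$ are distinct. Choose pairwise disjoint compact open neighbourhoods $U_n\ni a_n$ and $V_n\ni b_n$ inside $P$, with diameters tending to zero. We take singletons when $P=I$, and they are Cantor sets when $P=O$. In both cases there is a homeomorphism $U_n\to V_n$ sending $a_n$ to $b_n$.

Apply (2.4) to the even indices only, obtaining $g\in G$. For odd $n$, the homeomorphism $\alpha(g)$ fixes $e(a_n)$, so it fixes $y$. For even $n$ it sends $e(a_n)$ to $e(b_n)$, so it sends $y$ to $y'$. This is a contradiction. ∎

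Combining the last two results with the density of $I$ in $Z$ and of $O$ in $C$, we obtain:

**3.5. Theorem.** *Let $X$ have infinitely many isolated points, and let $\alpha:H(X)\to H(X')$ be an isomorphism. There are unique homeomorphisms $f:Z\to Z'$ and $h:C\to C'$, with $h(D)=D'$, such that*
$$
\alpha(g)|_{Z'}=fgf^{-1},\qquad \alpha(g)|_{C'}=hgh^{-1}\qquad (g\in H(X)).
$$

Notice that the theorem does not say that $f$ and $h$ agree on $D$, nor even that $f(D)=D'$.

## 4. Regluing along the seam

In this section $X$ is a space with infinitely many isolated points, $G=H(X)$, and $F$ is the set of points of $Z$ fixed by all of $G$. Observe that $F\cap I=\emptyset$. By (2.6), the orbits of $G$ on $Z$ are those of $H(Z,D)$.

**4.1. Lemma.** *An injective map $\varphi:D\to Z$ is $G$-equivariant if and only if:*

(a) *$\varphi(x)=x$ whenever the orbit of $x$ has at least three points;*

(b) *$\varphi(x)$ lies in the orbit of $x$ whenever that orbit has exactly two points;*

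(c) *$\varphi(x)\in F$ whenever $x\in F$.*

*In this case $\varphi(D)\setminus F=D\setminus F$.*

*Proof.* Suppose that $\varphi$ is equivariant. Then (c) is clear. Let $x\in D$ and $gx\neq x$. We claim that
$$
\varphi(x)\in\{x,gx\}.
$$
If not, choose a clopen neighbourhood $U$ of $x$ in $X$ such that $U\cap gU=\emptyset$ and $\varphi(x)\notin U\cup gU$. Let $s\in G$ exchange $U$ and $gU$ by means of $g$, as in (2.4). Then
$$
\varphi(gx)=\varphi(sx)=s\varphi(x)=\varphi(x),
$$
contradicting injectivity. The claim gives (b). Applied to two different values of $gx$, it also gives (a).

Conversely, assume (a)–(c). Being injective, $\varphi$ permutes each two-point orbit in $D$. Any two permutations of a two-point set commute, so $\varphi$ is equivariant on such orbits. On the other orbits equivariance is immediate. The last assertion follows from the same description. ∎

**4.2. Definition.** A *regluing* of $X$ is a continuous injective map $\varphi:D\to Z$ satisfying (a), (b), (c) above, together with:

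(d) every homeomorphism of $Z$ preserving $\varphi(D)$ fixes $F$ pointwise.

We denote by $X_\varphi$ the quotient of the disjoint union $Z\sqcup C$ obtained by identifying each $x\in D\subseteq C$ with $\varphi(x)\in Z$.

The quotient is compact and metrizable. It is zero-dimensional, being the union of two closed zero-dimensional subsets. Since $\varphi(D)\cap I=\emptyset$, its decomposition (2.5) consists of $Z$ and $C$, with seam $\varphi(D)$.

The inclusion $\iota:D\to Z$ is always a regluing, and $X_\iota=X$. Condition (d) says that regluing creates no new symmetries. By the remark after (2.4), it can be checked by comparing the germs of the pair $(Z,\varphi(D))$.

**4.3. Proposition.** *For every regluing $\varphi$, the actions of $G$ on $Z$ and on $C$ define an isomorphism $\alpha_\varphi:G\to H(X_\varphi)$.*

*Proof.* By (4.1), the two actions are compatible with the identification. They therefore define a homomorphism, which is clearly injective.

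An element of $H(X_\varphi)$ is a pair $(k,c)\in H(Z,\varphi(D))\times H(C,D)$ such that $k\varphi=\varphi c$ on $D$. By (d), $k$ fixes $F$ pointwise. It also preserves $\varphi(D)\setminus F=D\setminus F$. Hence $k(D)=D$, and by (2.6), $k$ is the restriction of an element of $G$. Equivariance now gives $\varphi c=k\varphi=\varphi k$ on $D$. Thus $c|_D=k|_D$, which means that $(k,c)\in G$. ∎

We can now state our main result.

**4.4. Theorem.** *Let $X$ be a space with infinitely many isolated points, and let $X'$ be any space. Then $H(X)\cong H(X')$ if and only if $X'$ is homeomorphic to $X_\varphi$ for some regluing $\varphi$ of $X$.*

*More precisely, for every isomorphism $\alpha:H(X)\to H(X')$ there are a unique regluing $\varphi$ and a unique homeomorphism $u:X_\varphi\to X'$ such that*
$$
\alpha(g)=u\,\alpha_\varphi(g)\,u^{-1}\qquad(g\in H(X)).
$$

*Proof.* One implication is (4.3). Given $\alpha$, take $f$ and $h$ as in (3.5) and put
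$$
\varphi=f^{-1}\circ h|_D.
$$
This map is continuous and injective, with image $f^{-1}(D')$. For $x\in D$, the point $h(x)$ lies in both $C'$ and $Z'$, so
$$
\varphi(gx)=f^{-1}\alpha(g)h(x)=gf^{-1}h(x)=g\varphi(x).
$$
By (4.1), conditions (a)–(c) hold.

To check (d), let $k\in H(Z,\varphi(D))$. Then $fkf^{-1}\in H(Z',D')$. By (2.6), it is the restriction of $\alpha(g)$ for some $g\in G$. Hence $k=g|_Z$, and so $k$ fixes $F$.

Thus $\varphi$ is a regluing. Since $f\varphi=h|_D$, the maps $f$ and $h$ define a continuous bijection $u:X_\varphi\to X'$. It is a homeomorphism by compactness, and it has the required property by (3.5).

Finally, suppose that $(\varphi,u)$ is any pair as in the statement. The restrictions of $u$ to $Z$ and $C$ satisfy the conclusion of (3.5), so they are $f$ and $h$. Because $x\in D$ and $\varphi(x)$ represent the same point of $X_\varphi$, we have $h(x)=f\varphi(x)$. This determines both $\varphi$ and $u$. ∎

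Together with (3.2), the theorem answers the second part of (1.1). The first part is answered by (3.2) and item (i) below.

**4.5. Corollary.** *Let $A$ be a countable Boolean algebra with infinitely many atoms, and let $X$ be its Stone space.*

(i) *$A$ is determined among countable Boolean algebras by its automorphism group if and only if, for every regluing $\varphi$, some homeomorphism of $Z$ carries $D$ onto $\varphi(D)$.*

(ii) *The outer automorphisms of $\operatorname{Aut}(A)$ are in bijection with the regluings having this property.*

(iii) *If $B$ is countable and $\operatorname{Aut}(A)\cong\operatorname{Aut}(B)$, then $A$ and $B$ have isomorphic Tarski derivatives and are elementarily equivalent.*

*Proof.* By (2.6), the property in (i) says exactly that $X_\varphi$ is homeomorphic to $X$. So (i) follows from (4.4).

For (ii), take $X'=X$ in (4.4). Composing $\alpha$ with an inner automorphism leaves $\varphi$ unchanged and multiplies $u$ by an element of $G$. For fixed $\varphi$, any two choices of $u$ differ in this way.

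For (iii), the seams are homeomorphic by (3.5). If they are empty, then $A\cong B$ by (i). Otherwise the common Tarski derivative is nontrivial, and it determines Tarski's complete elementary invariants of both algebras [7, §18]. ∎

When $D$ is empty there is only one regluing, and we recover McKenzie's theorem for algebras with infinitely many atoms.

**4.6. Example.** Let $Z=(\omega+1)\times\{0,1\}$, and attach a Cantor set to $Z$ at its two limit points. Then $D$ is a single orbit with two points, and $F=\emptyset$. There are exactly two regluings, the inclusion and the transposition of $D$. This space is therefore determined by its group, but the group has outer automorphism group of order two. So case (b) of (4.1) cannot be ignored, even in the absence of fixed points.

We next decide when all isomorphisms are induced by homeomorphisms. Put
$$
D_0=D\setminus\overline{\{x\in D:\ \text{the orbit of }x\text{ has at least three points}\}}.
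$$
This set is invariant and open in $D$. If $z\in Z$ is not an accumulation point of $D$, let $[z]$ be the set of points of $Z$ which are not accumulation points of $D$ and have the same germ in $Z$ as $z$.

**4.7. Theorem.** *Let $X$ have infinitely many isolated points. Every isomorphism from $H(X)$ onto the homeomorphism group of a space $X'$ is induced by a homeomorphism $X\to X'$ if and only if one of the following holds:*

(i) *$D_0=\emptyset$;*

(ii) *$D_0=\{p\}$, and $[p]$ has at least three points;*

(iii) *$D_0=\{p\}$, $[p]=\{p\}$, and there is no $q\in Z\setminus D$ with $[q]=\{q\}$.*

*Proof.* By (4.3) and the uniqueness in (4.4), the property in question holds exactly when $\iota$ is the only regluing. By (a) and continuity, every regluing is the identity on $D\setminus D_0$. This settles case (i).

Suppose that some $x\in D_0$ is moved by some $g\in G$. Choose a clopen subset $U$ of $D$ with $x\in U\subseteq D_0$ and $gU\cap U=\emptyset$. Every point of $U$ has a two-point orbit. Exchanging $U$ and $gU$ by means of $g$ gives a map $\varphi\ne\iota$ satisfying (a)–(c). It satisfies (d) because $\varphi(D)=D$.

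Suppose next that $D_0\subseteq F$ and that $D_0$ has at least two points. Then $D_0$ has two isolated points or a compact open subset homeomorphic to the Cantor set. In either case it contains two disjoint, nonempty, homeomorphic compact open sets. Exchanging them again gives a regluing different from $\iota$.

There remains the case $D_0=\{p\}$. Here $p$ is fixed by $G$ and isolated in $D$. A regluing other than $\iota$ must send $p$ to a point $q\in F\setminus D$, and its image is
$$
E=(D\setminus\{p\})\cup\{q\}.
$$
The sets $D$ and $E$ have the same accumulation points. If $z$ is not one of them, its orbit under $H(Z,D)$ is $[z]\cap D$ or $[z]\setminus D$, according as $z\in D$ or not. The same holds with $E$ in place of $D$. Thus $p\in F$ and $q\in F\setminus D$ mean that
$$
[p]\cap D=\{p\},\qquad [q]\setminus D=\{q\}.
$$
Condition (d) implies that $H(Z,E)$ fixes $p$ and $q$. Conversely, if $H(Z,E)$ fixes these two points, then it preserves $D$, and so it fixes $F$. Hence (d) is equivalent to
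$$
[p]\setminus E=\{p\},\qquad [q]\cap E=\{q\}.
$$
For $q\notin D$, the four displayed equalities together say that $[p]\cup[q]=\{p,q\}$. Such a point $q$ exists precisely when $[p]$ has two points, or when $[p]=\{p\}$ and $[q]=\{q\}$ for some $q\in Z\setminus D$. The remaining possibilities are (ii) and (iii). ∎

## 5. Spaces with many regluings

To apply (4.4) we need spaces with prescribed sets of fixed points. In a given space, we write $R_\xi$ for the set of points of Cantor–Bendixson rank $\xi$, and we call the largest perfect subset the *kernel*.

Let $S$ and $W_j$ $(j\in\mathbb N)$ be spaces, and let $s_j\in S$. Denote by $W^+$ the one-point compactification of $\bigsqcup_jW_j$. The set
$$
(S\times\{\infty\})\ \cup\ \bigcup_j\big(\{s_j\}\times W_j\big) \tag{5.1}
$$
is closed in $S\times W^+$, so it is a space. We identify $S$ with $S\times\{\infty\}$. Each $W_j$ appears as a clopen subset. The sets $W_j$ with $j$ in an infinite index set $J$ accumulate exactly at the cluster points of $(s_j)_{j\in J}$.

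For $n\in\mathbb N$, let $P_n$ be the space (5.1) in which $S$ is a Cantor set, $(s_j)$ is dense in $S$, and each $W_j$ is the ordinal space $\omega^n+1$. The isolated points of $P_n$ are dense, and its kernel is the Cantor set. A point of the kernel lies in $\overline{R_m}$ if and only if $m\le n$.

**5.2. Lemma.** *For every space $S$ there is a space $Z_S\supseteq S$, with infinitely many isolated points forming a dense set, such that $S$ is exactly the set of points fixed by $H(Z_S)$. Moreover, $R_\omega$ is empty in $Z_S$, the set $S$ lies in the kernel, and $S=\bigcap_{m<\omega}\overline{R_m}$.*

*Proof.* List the nonempty clopen subsets of $S$ as $(V_n)_{n\in\mathbb N}$, repeating each infinitely often. Partition $\mathbb N$ into infinite sets $J_n$. For $j\in J_n$, put $W_j=P_n$, and choose the $s_j$ so that the set of cluster points of $(s_j)_{j\in J_n}$ is $V_n$. Let $Z_S$ be the resulting space (5.1).

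Every point of $S$ is a limit of copies of $P_n$, for infinitely many $n$. On the other hand, a copy of $P_n$ is a clopen set missing $R_{n+1}$. This gives the density of the isolated points and the assertions in the last sentence of the statement. In particular, $S$ is invariant under $H(Z_S)$.

Let $Q_n$ be the set of points of the kernel lying in $\overline{R_n}\setminus\overline{R_{n+1}}$. It is invariant, and it is the union of the kernels of the copies of $P_n$. Hence
$$
V_n=S\cap\overline{Q_n}
$$
is invariant. As the $V_n$ separate points, $H(Z_S)$ fixes $S$ pointwise. Every other point lies in a clopen copy of some $P_n$, which may be exchanged with another copy by (2.4). ∎

For a nonempty closed set $E\subseteq S$, embed $E$ as a nowhere dense subset of a Cantor set $C$. Let $X_{S,E}$ be the space obtained by gluing $Z_S$ and $C$ along $E$. Its seam is $E$.

**5.3. Theorem.** (i) *Let $\kappa$ be a positive integer, $\aleph_0$, or $2^{\aleph_0}$. There is a group which is the automorphism group of exactly $\kappa$ countable Boolean algebras, up to isomorphism.*

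(ii) *For every nontrivial countable Boolean algebra $B$ there is a countable Boolean algebra $A$ such that $\operatorname{Out}(\operatorname{Aut}(A))\cong\operatorname{Aut}(B)$.*

*Proof.* For $X=X_{S,E}$ we have $H(Z_S,E)=H(Z_S)$ and $F=S$. The regluings are therefore exactly the continuous injections $E\to S$. By (4.4) and (2.6), the spaces whose group is isomorphic to $H(X)$ are the $X_{S,E'}$, where $E'\subseteq S$ is homeomorphic to $E$. Since $H(Z_S)$ fixes $S$ pointwise, distinct sets $E'$ give non-homeomorphic spaces. Taking $S$ of cardinality $\kappa$ and $E$ a single point proves (i).

For (ii), let $E=S$ be the Stone space of $B$. By (2.6),
$$
H(X)=H(Z_S)\times\{c\in H(C):\ c|_E=\mathrm{id}\}.
$$
This subgroup is normal in $H(Z_S)\times H(C,E)$. By (3.5), each of its automorphisms is conjugation by a unique element of the larger group. The quotient is $H(E)$, by (2.1), and $H(E)\cong\operatorname{Aut}(B)$. ∎

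The criteria (4.5.i) and (4.7) involve quantification over homeomorphisms. Our last result shows that something of this kind is unavoidable. We regard Boolean algebras with underlying set $\mathbb N$ as points of a standard Borel space, in the usual way [5, §16.C].

**5.4. Theorem.** *The class of denumerable Boolean algebras determined by their automorphism groups is $\boldsymbol\Sigma^1_1$-hard, and hence is not Borel. The same is true of the class of algebras characterized in (4.7).*

*Proof.* The linear orders on $\mathbb N$ which are not well-orders form a complete analytic set [5, §27]. We reduce this set to both classes at once.

Given a linear order $L$, put $L^+=(\omega+1)+L$. Let $T_L$ be the tree of finite sequences
$$
\big((l_1,n_1),\dots,(l_k,n_k)\big),\qquad l_1>\dots>l_k\ \text{ in }L^+,\quad n_i\in\mathbb N.
$$
We call $l_k$ the *label* of such a node. Let $K_L$ be the Stone space of the Boolean algebra of subsets of $T_L$ generated by the cones. Its points are the nodes and the infinite branches of $T_L$. Every nonempty open set contains a cone, and every cone contains a leaf, so the isolated points are dense.

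If the predecessors of a label $l$ are well-ordered, induction shows that a node with label $l$ has Cantor–Bendixson rank equal to their order type. Every point other than the root is moved by $H(K_L)$, because we may exchange the cones above $(l_1,n_1)$ and $(l_1,n_1+1)$.

If $L$ is a well-order, then $K_L$ is countable. The root is its unique point of maximal rank, and this rank exceeds $\omega$.

Suppose that $L$ is not a well-order, and let $W$ be the largest well-ordered initial segment of $L^+$. Call a node *wild* if it is the root or its label lies outside $W$. Every wild node has infinitely many wild children, and infinitely many children with each label in $W$. The subtree above a node with label in $W$ depends only on that label. Matching children level by level, we see that the subtrees above any two wild nodes are isomorphic. So the root has the same germ as each of its wild children, and $H(K_L)$ has no fixed point. In addition, every neighbourhood of a point of the kernel contains the cone of a wild node, and therefore a point of rank $\omega$.

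Now take $S=E=\{p\}$, and put
$$
X_L=K_L\sqcup X_{S,E}.
$$
For this space $Z=K_L\sqcup Z_S$ and $D=D_0=\{p\}$. By (5.2) and the preceding paragraphs, $p$ is the only point of the kernel of $Z$ which lies in $\overline{R_m}$ for every finite $m$ but not in $\overline{R_\omega}$. Hence $[p]=\{p\}$.

If $L$ is a well-order, the root $q$ of $T_L$ is the only point of its rank in $Z$, so $[q]=\{q\}$. By the proof of (4.7), $p\mapsto q$ is a regluing. No homeomorphism of $Z$ carries $p$ to $q$. By (4.5.i), $X_L$ is not determined by its group, and so it lies in neither class.

If $L$ is not a well-order, then $F=\{p\}$, and the inclusion is the only regluing. So $X_L$ lies in both classes.

Finally, the clopen algebra of $X_L$ is the product of a fixed countable algebra with the algebra generated by the cones of $T_L$. A presentation of it on $\mathbb N$ can be chosen as a Borel function of $L$. ∎

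Since the models on $\mathbb N$ of a sentence of $L_{\omega_1\omega}$ form a Borel set, we conclude:

**5.5. Corollary.** *There is no sentence of $L_{\omega_1\omega}$ whose denumerable models are exactly the Boolean algebras determined by their automorphism groups.*

## References

[1] J. Belk, L. Elliott and F. Matucci, "A short proof of Rubin's theorem", arXiv:2203.05930.

[2] M. Bestvina, G. Domat and K. Rafi, "Classification of stable surfaces with respect to automatic continuity", arXiv:2411.12927.

[3] B. Branman and R. A. Lyman, "The complex of cuts in a Stone space", arXiv:2408.06994.

[4] J. D. Dixon and B. Mortimer, "Permutation groups", Graduate Texts in Mathematics 163, Springer, 1996.

[5] A. S. Kechris, "Classical descriptive set theory", Graduate Texts in Mathematics 156, Springer, 1995.

[6] B. Knaster and M. Reichbach, "Notion d'homogénéité et prolongements des homéomorphies", *Fund. Math.* **40** (1953), 180–193.

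[7] S. Koppelberg, "General theory of Boolean algebras", Handbook of Boolean Algebras, vol. 1, North-Holland, 1989.

[8] R. McKenzie, "Automorphism groups of denumerable Boolean algebras", *Canad. J. Math.* **29** (1977), 466–471.

[9] J. D. Monk, "On the automorphism groups of denumerable Boolean algebras", *Math. Ann.* **216** (1975), 5–10.

[10] M. Rubin, "On the automorphism groups of countable Boolean algebras", *Israel J. Math.* **35** (1980), 151–170.

[11] M. Rubin, "On the reconstruction of Boolean algebras from their automorphism groups", Handbook of Boolean Algebras, vol. 2, North-Holland, 1989, 547–606.

[12] M. Rubin, "On the reconstruction of topological spaces from their groups of homeomorphisms", *Trans. Amer. Math. Soc.* **312** (1989), 487–538.
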